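# A counting proof of the vanishing theorem for grassmannian functor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Djament's theorem on extension groups between grassmannian integrals of functors over a finite field. It uses a single natural transformation, obtained by summing over a family of graph embeddings. A count modulo the characteristic shows that this transformation is zero on locally finite functors. It is injective on the cokernel that the theorem is about, because the graphs are distinct.

**Résumé.** On démontre brièvement le théorème de Djament sur les groupes d'extensions entre intégrales en grassmanniennes, à l'aide d'une somme de plongements et d'un comptage modulo la caractéristique.

*Mathematics Subject Classification:* 18A25, 18G15.

*Keywords:* functor categories, grassmannians, finite fields, cohomological vanishing.

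## Introduction

Let $\Bbbk$ be a finite field, and let $\mathcal F$ be the category of functors from finite-dimensional $\Bbbk$-vector spaces to all $\Bbbk$-vector spaces. Extension groups in $\mathcal F$ govern the stable cohomology of general linear groups with twisted coefficients (see the appendix of [FFSS]). Djament [D1] found that many such groups, between functors of infinite length, can be computed from functors of finite length on a category of pairs.

**Definition 1.** Write $\mathcal Gr(V)$ for the set of subspaces of $V$. The category $\mathcal E^f_{\mathcal Gr}$ has as objects the pairs $(V,B)$ with $V$ finite-dimensional and $B\in\mathcal Gr(V)$. A morphism $(V,B)\to(V',B')$ is a linear map $f:V\to V'$ with $f(B)=B'$. The category of functors from $\mathcal E^f_{\mathcal Gr}$ to $\Bbbk$-vector spaces is denoted $\mathcal F_{\mathcal Gr}$.

The functors $\iota:\mathcal F\to\mathcal F_{\mathcal Gr}$, $\omega:\mathcal F_{\mathcal Gr}\to\mathcal F$ and $\mathcal I:\mathcal F_{\mathcal Gr}\to\mathcal F_{\mathcal Gr}$ are given by
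$$\iota(F)(V,B)=F(V),\qquad \omega(Y)(V)=\bigoplus_{W\in\mathcal Gr(V)}Y(V,W),\qquad \mathcal I(Y)(V,B)=\bigoplus_{W\in\mathcal Gr(B)}Y(V,W).$$
In both sums, $f$ sends $Y(V,W)$ to $Y(V',f(W))$ by $Y(f)$. Thus $\mathcal I(Y)$ is a subfunctor of $\iota\omega(Y)$.

**Definition 2.** An object $X$ of $\mathcal F_{\mathcal Gr}$ is *finite* if it has finite length. It is *polynomial* if $\Delta^{d+1}X=0$ for some $d\ge 0$, where $\Delta X(V,B)$ is the kernel of the map $X(V\oplus\Bbbk,B)\to X(V,B)$ induced by the projection. It is *locally finite* (resp. *analytic*) if it is the sum of its finite (resp. polynomial) subfunctors.

**Theorem 3 (Djament).** *Let $X$ and $Y$ be objects of $\mathcal F_{\mathcal Gr}$, with $X$ locally finite or analytic. The inclusion $\mathcal I(Y)\subset\iota\omega(Y)$ induces a natural graded isomorphism*
$$\mathrm{Ext}^*_{\mathcal F_{\mathcal Gr}}(X,\mathcal I(Y))\simeq\mathrm{Ext}^*_{\mathcal F}(\omega(X),\omega(Y)).$$

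This is the main theorem of [D1], published as Théorème 10.2.1 of [D3]. The introduction of [D1] states it for locally finite $X$, and §10.2 for analytic $X$. The two conditions are shown there to be equivalent. We treat both directly and do not use that equivalence.

The theorem extends a vanishing result of Franjou, proved by Schwartz in the appendix of [P1]; see also [GS]. We know of two earlier proofs.

The first [D1, §10] starts from the structure of certain functors on the category of surjections. It transports them to a category of spaces with two subspaces, where they yield embeddings into tensor products with an injective functor. It then applies a projection formula and the identification of the right adjoint of $\Delta$.

The second [D4, Théorème 4.3] uses Scorichenko's criterion [S]. This requires a splitting of cross effects over the split monomorphisms, and a lemma showing that such splittings pass to cokernels. The criterion concerns additive source categories, and $\mathcal E^f_{\mathcal Gr}$ is not additive. That proof therefore changes the source category, and returns through a simplicial resolution of $X$ and a comparison of spectral sequences.

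Both proofs deal with polynomial $X$. To reach locally finite $X$, they also need a passage to the colimit and the theorem that finite functors are polynomial.

Here we work in $\mathcal F_{\mathcal Gr}$ itself, with the morphisms
$$\gamma_a:(V,B)\to\big(V\oplus(V/B)^n,\,B\big),\qquad v\mapsto(v,a_1\bar v,\dots,a_n\bar v)\qquad(a\in\Bbbk^n).$$
For large $n$, their sum kills any given element of a finite functor, because the fibres of a non-injective affine map have cardinality zero in $\Bbbk$. On $\iota\omega(Y)/\mathcal I(Y)$ their sum is injective, because they send a subspace not contained in $B$ to distinct subspaces. A dimension shift, borrowed from Scorichenko, turns these two facts into the theorem. The auxiliary results listed above are not needed. Remark 2.3 records which ideas we keep from the earlier proofs.

**Organization of the article.** Section 1 establishes the two facts, and Section 2 deduces the theorem. The appendix checks the formal adjunctions that enter its statement.

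### Notation and conventions

1. For an object $(V,B)$ and $v\in V$, the class of $v$ in $V/B$ is $\bar v$. A morphism $f:(V,B)\to(V',B')$ induces $\bar f:V/B\to V'/B'$.
2. Extension groups without a subscript are taken in $\mathcal F_{\mathcal Gr}$, and $\mathrm{Ext}^{-1}=0$.
3. We assume only the Jordan–Hölder theorem and the basic properties of $\mathrm{Ext}$. Among these is the following [ML, Chapter III, §5]: if a morphism of $i$-fold extensions $e\to e'$ is $\alpha$ on the left ends and $\beta$ on the right ends, then $\alpha_*[e]=\beta^*[e']$.

## 1. The functor $T$ and the transformation $t$

### 1.1. Definitions

**Notation 1.1.** For $n\ge0$, let $\Phi_n$ be the endofunctor of $\mathcal E^f_{\mathcal Gr}$ given by
$$\Phi_n(V,B)=\big(V\oplus(V/B)^n,\,B\big),\qquad \Phi_n(f)=f\oplus\bar f^{\,\oplus n},$$
where $B$ lies in the summand $V$.

For $a\in\Bbbk^n$, the map $\gamma_a(v)=(v,a_1\bar v,\dots,a_n\bar v)$ is the identity on $B$. It is therefore a morphism $(V,B)\to\Phi_n(V,B)$. It is natural in $(V,B)$, and the projection onto $V$ is a retraction of it. For $F$ in $\mathcal F_{\mathcal Gr}$ we put
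$$s_n=\sum_{a\in\Bbbk^n}F(\gamma_a)\;:\;F\longrightarrow F\circ\Phi_n .$$

Only large values of $n$ will matter, so we identify sequences that agree from some point on.

**Definition 1.2.** For $F$ in $\mathcal F_{\mathcal Gr}$, set
$$T(F)=\Big(\prod_{n\ge0}F\circ\Phi_n\Big)\Big/\Big(\bigoplus_{n\ge0}F\circ\Phi_n\Big),$$
and let $t_F:F\to T(F)$ send $x$ to the class of the sequence $(s_n(x))_n$.

Precomposition, products and direct sums are exact, so $T$ is an exact endofunctor of $\mathcal F_{\mathcal Gr}$. The maps $t_F$ form a natural transformation $t:\mathrm{id}\to T$. We have $t_F(x)=0$ if and only if $s_n(x)=0$ for all large $n$.

### 1.2. Locally finite and analytic functors

The hypothesis on $X$ enters only through the following observation.

**Lemma 1.3.** *Let $X$ be finite or polynomial, and let $b\ge0$. There is an integer $N$ with the following property. For every nonzero $y\in X(V,B)$ with $\dim B\le b$, some morphism $f:(V,B)\to(V',B')$ with $\dim V'\le N$ satisfies $X(f)(y)\ne0$.*

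*Proof.* Suppose that $X$ is finite. Choose $N$ so that each composition factor of $X$ is nonzero on some $(V',B')$ with $\dim V'\le N$. The subfunctor generated by $y$ has one of these composition factors, so it is nonzero on such an object. Its value there is spanned by the elements $X(f)(y)$.

Suppose that $\Delta^{d+1}X=0$. Among the morphisms $f$ with $X(f)(y)\ne0$, choose one with $\dim V'$ minimal, and write $V'=B'\oplus\Bbbk^m$. By minimality, $X(f)(y)$ is killed by each of the $m$ projections that forget one coordinate of $\Bbbk^m$. The intersection of these $m$ kernels is $\Delta^mX(B',B')$. Hence $m\le d$. Since $\dim B'\le\dim B$, we may take $N=b+d$. ∎

**Proposition 1.4.** *If $X$ is locally finite or analytic, then $t_X=0$.*

*Proof.* By naturality of $t$, we may assume that $X$ is finite or polynomial. Let $x\in X(V,B)$, take $N$ from Lemma 1.3 with $b=\dim B$, and let $n>N\dim V$.

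Consider any morphism $f:\Phi_n(V,B)\to(V',B')$ with $\dim V'\le N$. The map
$$\Bbbk^n\to\mathrm{Hom}_\Bbbk(V,V'),\qquad a\mapsto f\circ\gamma_a$$
is affine, and its target has dimension less than $n$. Its nonempty fibres are thus cosets of a nonzero subspace, and their cardinality is zero in $\Bbbk$. Grouping terms by fibre gives
$$X(f)(s_n(x))=\sum_{a\in\Bbbk^n}X(f\circ\gamma_a)(x)=0 .$$
This holds for every such $f$, so $s_n(x)=0$ by Lemma 1.3. ∎

### 1.3. Positively graded functors

**Definition 1.5.** An object $M$ of $\mathcal F_{\mathcal Gr}$ is *positively graded* if it is equipped with decompositions
$$M(V,B)=\bigoplus_{U\in\mathcal Gr(V/B)}M_U(V,B),\qquad M_0(V,B)=0,$$
such that every morphism $f:(V,B)\to(V',B')$ sends $M_U(V,B)$ into $M_{\bar f(U)}(V',B')$.

If a morphism between two such functors preserves the decompositions, its cokernel is again positively graded.

**Example 1.6.** The functor $\iota\omega(Y)/\mathcal I(Y)$ is positively graded. Indeed, give the summand $Y(V,W)$ of $\iota\omega(Y)(V,B)$ the degree $U=(W+B)/B$. A morphism $f$ sends it into degree $\bar f(U)$, and the part of degree $0$ is exactly $\mathcal I(Y)$.

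**Proposition 1.7.** *If $M$ is positively graded, then $t_M$ is injective and its cokernel is positively graded.*

*Proof.* The summands $M_L$ of $M(\Phi_n(V,B))$ are indexed by the subspaces $L$ of
$$\big(V\oplus(V/B)^n\big)/B=(V/B)^{n+1}.$$
Let $|L|\subset V/B$ be the sum of the images of $L$ under the $n+1$ projections. Then $|\bar f^{\,\oplus(n+1)}(L)|=\bar f(|L|)$, and $|L|=0$ only if $L=0$. So
$$(M\circ\Phi_n)_U=\bigoplus_{|L|=U}M_L$$
is a positive grading of $M\circ\Phi_n$. Since $\mathcal Gr(V/B)$ is finite, these gradings induce a positive grading of $T(M)$.

Let $x\in M_U(V,B)$ be nonzero, so that $U\ne0$. The element $M(\gamma_a)(x)$ lies in $M_{L_a}$, where
$$L_a=\{(u,a_1u,\dots,a_nu)\mid u\in U\}.$$
As $|L_a|=U$, the morphism $t_M$ preserves the gradings. Its cokernel is therefore positively graded.

As $U\ne0$, we have $L_a\ne L_0$ for $a\ne0$. The component of $s_n(x)$ in $M_{L_0}$ is thus $M(\gamma_0)(x)$, which is nonzero because $\gamma_0$ has a retraction. This holds for every $n$, so $t_M(x)\ne0$. A graded map that is injective on each summand is injective. ∎

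## 2. The cohomological vanishing theorem

We first prove the vanishing for all positively graded functors, and then specialize to Example 1.6.

**Proposition 2.1.** *If $X$ is locally finite or analytic and $M$ is positively graded, then $\mathrm{Ext}^*(X,M)=0$.*

*Proof.* The map $(t_M)_*:\mathrm{Ext}^i(X,M)\to\mathrm{Ext}^i(X,T(M))$ is zero for every $i$. Indeed, let $e$ be an $i$-fold extension of $X$ by $M$. Since $T$ is exact, $T(e)$ is an extension, and $t$ is a morphism $e\to T(e)$. Proposition 1.4 then gives
$$(t_M)_*[e]=(t_X)^*[T(e)]=0 .$$
For $i=0$, the same formula is the naturality of $t$.

By Proposition 1.7, there is an exact sequence
$$0\to M\xrightarrow{\,t_M\,}T(M)\to M'\to0$$
with $M'$ positively graded. Its connecting map $\mathrm{Ext}^{i-1}(X,M')\to\mathrm{Ext}^i(X,M)$ is surjective, because $(t_M)_*=0$. The result follows by induction on $i$, for all $M$ at once, starting from $\mathrm{Ext}^{-1}=0$. ∎

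We now state Theorem 3 in the complete form of [D1, §10.2]. The category $\widetilde{\mathcal F}_{\mathcal Gr}$ and the functor $\mathfrak J$ are recalled in the appendix.

**Theorem 2.2.** *Let $X$ be a locally finite or analytic object of $\mathcal F_{\mathcal Gr}$, and let $Y$ be any object. The inclusion $\mathcal I(Y)\subset\iota\omega(Y)$ induces an isomorphism*
$$\mathrm{Ext}^*(X,\mathcal I(Y))\xrightarrow{\ \simeq\ }\mathrm{Ext}^*(X,\iota\omega(Y)).$$
*Consequently there are graded isomorphisms, natural in $X$ and $Y$,*
$$\mathrm{Ext}^*_{\mathcal F}(\omega(X),\omega(Y))\simeq\mathrm{Ext}^*(X,\mathcal I(Y))\simeq\mathrm{Ext}^*_{\widetilde{\mathcal F}_{\mathcal Gr}}(\mathfrak J(X),\mathfrak J(Y)).$$

*Proof.* By Example 1.6 and Proposition 2.1, $\mathrm{Ext}^*(X,\iota\omega(Y)/\mathcal I(Y))=0$. The long exact sequence gives the first assertion. The second follows from Proposition A.1, applied with $F=\omega(Y)$ and $Z=\mathfrak J(Y)$. ∎

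**Remark 2.3.** The following ideas come from earlier work.

1. Shifting dimension along a natural map that vanishes on $X$ is Scorichenko's argument; see [D4, Proposition 2.2]. There the map is a cross effect on an additive category, and its effect on $\mathrm{Ext}$ is computed by an adjunction.
2. The proof of [D4, Théorème 4.2] observes, over an additive source category, that different diagonal maps land in different summands. Carrying a grading by subspaces through the induction is the role of the category $\mathcal N$ in [D1, §10.1].
3. Sums over all the elements of a finite vector space are a classical tool for describing polynomial filtrations in $\mathcal F$. They underlie Powell's functors $\tilde\nabla_n$ [P2]. Djament uses those functors in [D2, Théorème 7.1] to prove a related vanishing result.

What we add is the family $\Phi_n$, which lets the argument run on $\mathcal E^f_{\mathcal Gr}$ itself, and the count in Proposition 1.4, which applies directly to functors of finite length.

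**Remark 2.4.** For polynomial $X$, the method does not depend on the finiteness of $\Bbbk$. Take pairs $(V,B)$ of an object and a subobject in an essentially small abelian category, and functors with values in modules over any ring. Let $z_j$ be the projector of $V\oplus E_1\oplus\dots\oplus E_n$ that kills $E_j$. Suppose that $X$ has degree less than $n$, in the sense that $\prod_j(1-X(z_j))$ vanishes on every $X(V\oplus E_1\oplus\dots\oplus E_n,B)$. Replace $T$ and $t$ by
$$T(F)=F\circ\Phi_n,\qquad t_F=\sum_{a\in\{0,1\}^n}(-1)^{a_1+\dots+a_n}F(\gamma_a).$$
Then $t_X=(-1)^n\prod_j(1-X(z_j))\circ X(\gamma_{(1,\dots,1)})=0$. The proof of Proposition 1.7 still applies, since no product over $n$ is taken and $\gamma_0$ has coefficient $1$. The proofs of Proposition 2.1 and Theorem 2.2 are unchanged.

## Appendix A. Adjunctions

Enlarge $\mathcal E^f_{\mathcal Gr}$ by allowing all linear maps with $f(B)\subset B'$. Let $\widetilde{\mathcal F}_{\mathcal Gr}$ be the category of functors from this larger category to vector spaces, and let $\mathfrak R:\widetilde{\mathcal F}_{\mathcal Gr}\to\mathcal F_{\mathcal Gr}$ be restriction. The formula for $\mathcal I(X)$ in Definition 1 makes sense for the new morphisms. It defines a functor $\mathfrak J:\mathcal F_{\mathcal Gr}\to\widetilde{\mathcal F}_{\mathcal Gr}$ with $\mathfrak R\mathfrak J=\mathcal I$.

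The following formal facts are from [D1]. We include their proof.

**Proposition A.1.** *For $X$ in $\mathcal F_{\mathcal Gr}$, $F$ in $\mathcal F$ and $Z$ in $\widetilde{\mathcal F}_{\mathcal Gr}$, there are natural graded isomorphisms*
$$\mathrm{Ext}^*_{\mathcal F}(\omega(X),F)\simeq\mathrm{Ext}^*(X,\iota(F)),\qquad \mathrm{Ext}^*_{\widetilde{\mathcal F}_{\mathcal Gr}}(\mathfrak J(X),Z)\simeq\mathrm{Ext}^*(X,\mathfrak R(Z)).$$

*Proof.* A morphism $\omega(X)\to F$ is a family of linear maps $X(V,W)\to F(V)$ compatible with all $f:(V,W)\to(V',f(W))$. This is the same as a morphism $X\to\iota(F)$.

A morphism $\mathfrak J(X)\to Z$ has components $X(V,W)\to Z(V,B)$ for $W\subset B$. Those with $W=B$ form a morphism $u:X\to\mathfrak R(Z)$. Naturality with respect to $\mathrm{id}_V:(V,W)\to(V,B)$ forces the others to be the composites
$$X(V,W)\xrightarrow{\,u\,}Z(V,W)\to Z(V,B).$$
Conversely, for any $u$ these composites are natural. Indeed, for $f:(V,B)\to(V',B')$, the composites $(V,W)\to(V,B)\to(V',B')$ and $(V,W)\to(V',f(W))\to(V',B')$ agree.

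So $\omega$ and $\mathfrak J$ are left adjoint to $\iota$ and $\mathfrak R$. All four functors are exact. Hence $\omega$ and $\mathfrak J$ take a projective resolution of $X$ to projective resolutions, and the adjunctions extend to $\mathrm{Ext}^*$. ∎
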